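\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title{Steiner systems embedded in a projective space over a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\maketitle

\begin{abstract}
We study Steiner systems $S(2,k,v)$ embedded in a projective space over a field, that is, finite point sets meeting every line in $0$, $1$ or $k$ points. For $k\ge5$ and $v\le(k-1)^3+1$, the planar ones are shown to be the finite subplanes, their maximal arcs and their unitals. In particular, a unital of order $h\ge4$ can be embedded in a pappian plane only inside a subplane of order $h^2$. In dimension at least three, we prove that the system is a projective space of order $k-1$ or an affine space of order $k$, provided that no solid contains more than $k^{ck}$ of its points, where $c>0$ is an absolute constant. In $PG(n,Q)$, this lowers the bound $k\ge\sqrt Q+1$ in Ueberberg's classification \cite{Ue} to $k\ge C\log Q/\log\log Q$.
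\end{abstract}

\section{Introduction}

A Steiner system $S(2,k,v)$, with $v>k$, consists of $v$ points and a family of $k$-subsets, called blocks, such that any two points lie in exactly one block. Each point lies in $r=(v-1)/(k-1)\ge k$ blocks, and there are $b=vr/k$ blocks. A Steiner system (embedded) in $PG(n,\K)$ is a finite non-collinear point set of \emph{type $(0,1,k)$}, that is, meeting every line in $0$, $1$ or $k$ points. The lines are accordingly called external lines, tangents and secants. The blocks are cut out by the secants.

In characteristic zero, Hirzebruch's inequality \cite{Hi} rules out $k\ge4$. In positive characteristic there are several families of examples: the projective and affine spaces over a finite subfield together with their generic projections, and the maximal arcs and unitals of a finite subplane. The classification problem asks whether there are others. Ueberberg \cite{Ue} solved it in $PG(n,Q)$ for $k\ge\sqrt Q+1$. Over an arbitrary field, Grundh\"ofer, Stroppel and Van Maldeghem determined the embeddings of the Hermitian unitals \cite{GSV1} and the embeddings whose blocks are projectively equivalent Baer sublines \cite{GSV2}, while Nagy \cite{Na} determined the embeddings of the Ree unitals. For a general system with large $k$, Lewko's incidence bound \cite{Le} shows that the characteristic is $O(r)$.

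Our results hold over every field and assume nothing about automorphisms or the shape of the blocks. Theorem \ref{th:small} solves the problem in the plane for $k\ge5$ and $v\le(k-1)^3+1$. As a consequence, Theorem \ref{th:unital} states that a unital of order $h\ge4$ embedded in $PG(2,\K)$ lies in a subplane of order $h^2$. This is false for $h=2,3$. Theorem \ref{th:space} solves the problem in every dimension $n\ge3$ when no solid contains more than $k^{ck}$ points of the system. In $PG(n,Q)$ this condition holds as soon as $k\ge C\log Q/\log\log Q$.

Two cases are not settled here. One is that of systems which are larger than this bound allows. The other is that of systems with $v>(k-1)^3+1$ which lie in a finite subplane and have very few tangents there; see Theorem \ref{th:plane}(i).

The proofs take place in the dual plane, where the system becomes an arrangement of $v$ lines. These lines are invariant under a polynomial vector field of degree about $r$. We show that a multiple of this field is a multilinear function of Frobenius powers of the coordinates. This forces the cross-ratios on almost all blocks into one finite field $\F_s$, and eventually lifts the whole system to a space $PG(N,s)$, where it can be identified by counting.

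Several of our tools have earlier versions. Proposition \ref{pr:degree} is a characteristic-free case of an inequality of du Plessis and Wall \cite{dPW}. For the inflection curve of a vector field, used in Proposition \ref{pr:frob}, see \cite{Pe}. Constraining the cross-ratio of concurrent lines through the lowest terms of a polynomial identity is a technique applied to nets in \cite{KNP}. Hasse derivative identities, Frobenius matrix formulas and compatible choices of coordinate vectors also occur in Sziklai's recent work \cite{Sz} on the linearity of small blocking sets; no result of \cite{Sz} is needed below.

\section{Steiner systems and logarithmic vector fields}
\label{sec:field}

Unless stated otherwise, $\K$ is algebraically closed and $S$ is a Steiner system $S(2,k,v)$ in $PG(2,\K)$ with $k\ge5$. Each point of $S$ is represented by a row vector $A$. It defines the line $L_A:Ax=0$ of the dual plane, where $x$ is a column of three variables. A block corresponds to a point $\beta$ of the dual plane, called a \emph{node}. Every node is on $k$ lines $L_A$, and every $L_A$ contains $r$ nodes. We write $\wedge$ for the cross product and $x^P$ for the coordinatewise $P$-th power. A vector or a matrix of polynomials is \emph{primitive} if its entries have no common factor.

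\begin{lemma}\label{lm:zero}
A form of degree less than $r$ which vanishes at every node is zero.
\end{lemma}
\begin{proof}
It vanishes on each of the $v>r$ lines $L_A$.
\end{proof}

A column $\theta$ of three forms of equal degree is a \emph{logarithmic vector field} if $A\theta$ vanishes on $L_A$ for every $A\in S$. It is \emph{trivial} if it is a multiple of $x$. Fix a non-trivial one of least degree $d$, and put
\[\ell=x\wedge\theta,\qquad \tau=d+1-r.\]
On $L_A$, the row $\ell$ is proportional to $A$. Hence $\ell$ vanishes at the nodes, and $\tau\ge0$ by Lemma \ref{lm:zero}.

\begin{proposition}\label{pr:degree}
We have $\tau<r/(k^2-3k-1)$ and
\begin{equation}\label{eq:tau}
\tau\big((k-3)r+2-\tau\big)\le\frac{(r-1)(r-k)}{k}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\cD$ be the kernel of the sheaf map $\cO^3\to\bigoplus_A\cO_{L_A}$ given by the rows $A$. It is locally free, since the target has no sections of finite support. The cokernel is supported at the nodes. In affine coordinates $X,Y$ centred at a node, the part of degree $j$ of the map takes a pair $(f,g)$ of binary forms of degree $j$ to the values of $Xg-Yf$ on $k$ directions. Its rank is $\min(k,j+2)$, so the cokernel has length $\binom{k-1}2$ at each node.

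Therefore $\cE=\cD/\cO(-1)x$ is a vector bundle of rank two with $c_1(\cE)=1-v$ and
\[\chi(\cE(t))=(t+1)(t+3-v)+b\binom{k-1}2.\]
Taking $t=-1$ in the Riemann--Roch formula gives
\[c_2(\cE)=\binom{v-1}2-b\binom{k-1}2=\frac{(v-1)(v-k)}k.\]
The sections of $\cE(t)$ are the logarithmic fields of degree $t$ modulo the trivial ones. Since $b\binom{k-1}2>v(v-1)/4$, we have $\chi(\cE(t))>0$ for all $t$. By Serre duality, $\cE(t)$ or $\cE(v-4-t)$ has a non-zero section. Hence $d\le(v-3)/2$, that is, $\tau\le(k-3)r/2$.

A section of least degree has finitely many zeros, so
\[c_2(\cE(d))=c_2(\cE)-d(v-1-d)\ge0.\]
With $v-1=(k-1)r$ and $d=r-1+\tau$, this is (\ref{eq:tau}). Inserting $\tau\le(k-3)r/2$ in the second factor of (\ref{eq:tau}) gives $\tau<r/k$. Inserting the latter gives $\tau<r/(k^2-3k-1)$.
\end{proof}

In particular, $d<10r/9$ and $3d<v$.

\begin{proposition}\label{pr:frob}
The row $\ell$ is primitive, and $\K$ has characteristic $p>0$. After adding a trivial field, $\theta=\psi(x^q)$, where $q\ge k-1$ is a power of $p$ and $\psi$ is primitive with a non-zero partial derivative.
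\end{proposition}
\begin{proof}
Let $\ell=g\ell_1$. As $\ell_1x=0$, we can write $\ell_1=x\wedge\theta_1$ with $\deg\theta_1=d-\deg g$. Suppose that $j$ of the lines $L_A$ are components of $g$. On each of the other $v-j$ lines, $\ell_1$ is proportional to $A$, and so $A\theta_1=0$. Now let $L_A$ be a component of $g$, and let $\beta\in L_A$ be a node lying on $i$ of those other lines. The form $\ell_1\beta=\det(x,\theta_1,\beta)$ vanishes on these $i$ lines. Hence the restriction of $A\theta_1$ to $L_A$ has order at least $i-1$ at $\beta$. This gives at least $v-j-r>d-j$ zeros, so the restriction is zero. Thus $\theta_1$ is logarithmic, and $g$ is constant by the minimality of $d$.

Let $J$ be the Jacobian matrix of $\theta$, and write $A\theta=K_A\cdot Ax$. Then $AJ=K_AA$ on $L_A$. The form $\ell J\theta$ has degree $3d<v$ and vanishes on every $L_A$, so it is zero. Also $\ell Jx=0$ by Euler's formula. Since $\ell$ is primitive, $\ell J=\lambda\ell$ for a form $\lambda$, and $\lambda=K_A$ on $L_A$. Replace $\theta$ by $\theta-\lambda x$. Then $(Ax)^2$ divides $A\theta$ for all $A$. Therefore each $\partial_i\theta$ is logarithmic of degree $d-1$, whence $\partial_i\theta=a_ix$. The relations $\partial_j(a_ix)=\partial_i(a_jx)$ force $a_i=0$. As $d>0$, the characteristic $p$ is positive. Write $\theta=\psi(x^q)$ with $q$ the largest possible power of $p$. Then $\psi$ has a non-zero partial derivative, and it is primitive because $\ell$ is.

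Assume that $q+1<k$. At a node $\beta$, the form $\ell\beta$ has multiplicity at least $k$. For $x=\beta+\varepsilon$, its term of degree $q+1$ is
\[\det\Big(\varepsilon,\ \sum_i\varepsilon_i^q\,(\partial_i\psi)(\beta^q),\ \beta\Big).\]
This term vanishes, so each $(\partial_i\psi)(\beta^q)$ is proportional to $\beta$. Then $A\,\partial_i\psi$, of degree less than $r$, has $r$ zeros on the line $A^qz=0$ and vanishes on it. Hence $(\partial_i\psi)(x^q)$ is logarithmic of degree less than $d$, and so it is a multiple of $x$. Its partial derivatives vanish, so it is zero. This holds for all $i$, a contradiction.
\end{proof}

From now on $e=d/q$ denotes the degree of $\psi$.

\begin{proposition}\label{pr:linear}
If $e=1$, then $S$ lies in a subplane of order $q$, and each point of $S$ is on exactly $\tau$ tangents of this subplane.
\end{proposition}
\begin{proof}
Here $\theta=Mx^q$ with a constant matrix $M\ne0$, and every $A\in S$ is an eigenvector of the semilinear map $u\mapsto(uM)^{1/q}$. If $M$ were singular, $S$ would be covered by the kernel and the image of this map, that is, by a point and a line. This is impossible. By Lang's theorem \cite{La}, the map has a basis of fixed vectors, so its eigenvectors are the points of a subplane of order $q$. Finally, $q+1-r=d+1-r=\tau$.
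\end{proof}

The following observation will be used repeatedly. Suppose that $S$ lies in a subplane of order $q<(r-1)^2$, and also in a subplane over a subfield $\K_0$ of $\K$. Taking a quadrangle of $S$ as the frame, we see that $S$ lies in the plane over $\F_q\cap\K_0$. This field has at least $r-1>\sqrt q$ elements. Therefore
\begin{equation}\label{eq:subfield}
\F_q\subseteq\K_0,
\end{equation}
and the first subplane is contained in the second.

\section{The linearization of the vector field}

We need a lemma on rational maps which take lines to lines up to a high order. Let $z=(z_0,z_1,z_2)^T$ and $\varepsilon=(0,\varepsilon_1,\varepsilon_2)^T$. For a column $\varphi$ of three forms in $z$, let $\varphi_{(j)}$ be the part of $\varphi(z+\varepsilon)$ of degree $j$ in $\varepsilon$, and put
\[W(\varphi)=\det(\varphi,\partial_1\varphi,\partial_2\varphi).\]
Note that if a primitive homogeneous vector or matrix $\varphi$ has $\partial_1\varphi$ and $\partial_2\varphi$ proportional to $\varphi$, then all three partial derivatives vanish. For these two this follows from their degrees, and for $\partial_0\varphi$ from Euler's formula.

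\begin{lemma}\label{lm:osc}
Let $\varphi$ be primitive of degree $t\ge2$ over a field $\LL$ of characteristic $p$. Suppose that $W(\varphi)\ne0$ and
\begin{equation}\label{eq:flat}
\det(\varphi,\varphi_{(1)},\varphi_{(j)})=0\qquad(2\le j\le k-2).
\end{equation}
Then $g\varphi=M(z^{q'})z$, where $g$ is a form, $q'\ge k-1$ is a power of $p$, and $M$ is a primitive non-singular matrix of forms with a non-zero partial derivative. Moreover, $z_0g^{2q'-3}$ divides $W(\varphi)$, so that
\begin{equation}\label{eq:degg}
(2q'-3)\deg g\le3t-3.
\end{equation}
\end{lemma}
\begin{proof}
Let $f$ be the rational map of the affine plane $z_0=1$ induced by $\varphi$. Its Jacobian matrix $J$ is invertible. By (\ref{eq:flat}) for $j=2,3$,
\[f(z+\varepsilon)\equiv f(z)+uJ\varepsilon\pmod{(\varepsilon)^4},\]
where $u=1+\lambda+\cdots$ is a polynomial in $\varepsilon$ with linear part $\lambda$. Apply the operator $\partial/\partial z_1-\partial/\partial\varepsilon_1$, which annihilates the left hand side, and take the determinant with $J\varepsilon$. If $J_1$ is the first column of $J$, the result is
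\[(u-1)\det(J_1,J\varepsilon)\equiv u\det((\partial_1J)\varepsilon,J\varepsilon)\pmod{(\varepsilon)^4}.\]
The quadratic terms show that the determinant on the right equals $\lambda\det(J_1,J\varepsilon)$. Hence $u-1\equiv u\lambda$ modulo $(\varepsilon)^3$. Thus $f$ agrees to third order at $z$ with the projectivity
\[T_z:\ z+\varepsilon\mapsto f(z)+\frac{J\varepsilon}{1-\lambda}.\]
Consequently, $T_{z+\delta}$ and $T_z$ have the same $2$-jet at $z+\delta$ modulo $(\delta)^2$. A projectivity is determined by its $2$-jet, so $T_{z+\delta}\equiv T_z$ modulo $(\delta)^2$. A primitive matrix of forms representing $T_z$ therefore has zero partial derivatives. It is not constant, as $t\ge2$. Write it as $M(z^{q'})$ with $q'$ maximal. Then $T_z(z)=f(z)$ gives $M(z^{q'})z=g\varphi$ for a form $g$.

Condition (\ref{eq:flat}) also holds for $g\varphi$. If $q'\le k-2$, its instance $j=q'$ reads
\[\det\big(Mz,\ M\varepsilon,\ \varepsilon_1^{q'}(\partial_1M)z+\varepsilon_2^{q'}(\partial_2M)z\big)=0,\]
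where the matrices are evaluated at $z^{q'}$. So $M^{-1}(\partial_iM)z\wedge z=0$ for $i=1,2$. Comparing the coefficients of $z_az_b$, $a\ne b$, over $\LL(z^{q'})$ shows that $M^{-1}\partial_iM$ is scalar. Then all partial derivatives of $M$ vanish, contrary to the choice of $q'$. Hence $q'\ge k-1$.

For the last assertion, we may take $\LL$ algebraically closed. The matrix $M(z^{q'})$ is the Jacobian matrix of $g\varphi$. As it is primitive, $g$ is square-free. Modulo $g$ it is the product of the column $\varphi$ and the gradient of $g$, so $g$ divides its $2\times2$ minors. These are $q'$-th powers, and hence they are divisible by $g^{q'}$. Thus $g^{3q'}$ divides the square of $\det M(z^{q'})$. This determinant is a $q'$-th power as well, so $g^{2q'}$ divides it. The claim follows from $g^3W(\varphi)=W(g\varphi)=z_0\det M(z^{q'})$.
\end{proof}

To iterate the lemma, we treat the Frobenius powers of $x$ as independent variables. From now on, $x_1,\ldots,x_m$ denote columns of three variables each. An \emph{expansion of length $m$} consists of powers $q=P_1<\cdots<P_m$ of $p$ with $P_{i+1}\ge(k-1)P_i$, and a primitive column $\Psi(x_1,\ldots,x_m)$ with the following properties. It is linear in each of $x_1,\ldots,x_{m-1}$, it is homogeneous of degree $t$ in $x_m$ with a non-zero partial derivative in $x_m$, and for every $A\in S$,
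\begin{equation}\label{eq:inv}
A\Psi(x_1,\ldots,x_m)=0\quad\text{whenever}\quad A^{P_1}x_1=\cdots=A^{P_m}x_m=0.
\end{equation}
Give the variables in $x_i$ the weight $P_i/q$, and let $D$ be the weighted degree of $\Psi$. Thus $\psi$ is an expansion of length $1$ with $D=e$.

Evaluation \emph{at the node $\beta$} means putting $x_i=\beta^{P_i}$ for all $i$. We choose coordinates so that no node has first coordinate zero, and we let $\varepsilon_A$ be the point of $L_A$ with first coordinate zero. The $k$ points $A$ of a block have distinct $\varepsilon_A$.

\begin{lemma}\label{lm:multi}
Let $H\ne0$ be a multihomogeneous polynomial of degree at most $k-2$ in each of $x_1,\ldots,x_{m-1}$. Then $H(x^{P_1},\ldots,x^{P_m})\ne0$. If $H$ has weighted degree less than $r$, then it does not vanish at every node.
\end{lemma}
\begin{proof}
Since $P_{i+1}\ge(k-1)P_i$, the substitution takes distinct monomials to distinct monomials. The result is the $q$-th power of a form whose degree is the weighted degree of $H$. Now apply Lemma \ref{lm:zero}.
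\end{proof}

\begin{proposition}\label{pr:step}
Let $\Psi$ be an expansion with $3D<r$. Regard it as a column of forms in $z=x_m$ over $\LL=\K(x_1,\ldots,x_{m-1})$. Then $W(\Psi)\ne0$. If $t\ge2$, then Lemma \ref{lm:osc} applies with $g\in\K[z]$, and $M(x_{m+1})x_m$ is an expansion of length $m+1$ with $P_{m+1}=q'P_m$.
\end{proposition}
\begin{proof}
Suppose that $W(\Psi)=0$. At a node $\beta$, the vector $\Psi$ is proportional to $\beta$. If it is non-zero there, the linear map $\varepsilon\mapsto\Psi_{(1)}$ into $\K^3/\K\beta$ has rank at most one. By (\ref{eq:inv}), it takes the $k$ directions $\varepsilon_A^{P_m}$ into $k$ distinct one-dimensional subspaces, so it is zero. Thus $\Psi\wedge\partial_1\Psi$ and $\Psi\wedge\partial_2\Psi$ vanish at all nodes, and identically by Lemma \ref{lm:multi}. Then all partial derivatives of $\Psi$ in $z$ vanish, a contradiction.

For $2\le j\le k-2$, the determinant $\det(\Psi,\Psi_{(1)},\Psi_{(j)})$ is a binary form in $\varepsilon$ of degree $j+1<k$. At a node it has the $k$ zeros $\varepsilon_A^{P_m}$, since $A$ annihilates the three columns. By Lemma \ref{lm:multi}, its coefficients are zero. So Lemma \ref{lm:osc} applies.

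Normalize $g$ to be a polynomial with no factor in $\K[x_1,\ldots,x_{m-1}]$. Since $W(\Psi)$ has degree at most $3<2q'-3$ in each of $x_1,\ldots,x_{m-1}$, the form $g$ does not involve these variables. Hence $M(z^{q'})$, the Jacobian matrix of $g\Psi$, is linear in each of them, and $M$ is primitive as a matrix of polynomials in all the variables. As $\det M\ne0$, the column $M(x_{m+1})x_m$ is primitive too.

To verify (\ref{eq:inv}), let $A^{P_i}x_i=0$ for $i<m$, and parametrize the line $A^{P_m}z=0$ by $z=w_1a_1+w_2a_2$. Then
\[w_1AM(z^{q'})a_1+w_2AM(z^{q'})a_2=0.\]
The coefficients of $w_1$ and $w_2$ here are forms in $w_1^{q'},w_2^{q'}$, so both vanish. This is (\ref{eq:inv}) for the new column.
\end{proof}

\section{Steiner systems with at most $(k-1)^3+1$ points}

A maximal arc of a finite plane is a proper point set of type $(0,1,k)$ without tangents. A unital of order $h$ is an $S(2,h+1,h^3+1)$.

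\begin{theorem}\label{th:small}
Let $\K$ be any field, and let $S$ be a Steiner system $S(2,k,v)$ in $PG(2,\K)$ with $k\ge5$ and $v\le(k-1)^3+1$. Then $S$ is a finite subplane, a maximal arc of a finite subplane, or a unital in a subplane of order $(k-1)^2$.
\end{theorem}
\begin{proof}
By (\ref{eq:subfield}), we may assume that $\K$ is algebraically closed. Put $h=k-1$, so that $r\le h^2$. The left hand side of (\ref{eq:tau}) increases with $\tau$ in the admissible range, and for $\tau=1$ the inequality is equivalent to $r\ge h^2$. Hence either $\tau=0$, or $\tau=1$ and $r=h^2$. By Proposition \ref{pr:linear}, it suffices to show that $e=1$.

Suppose that $e\ge2$. We have $e=d/q\le r/h\le h$ and $3e<r$. By Proposition \ref{pr:step}, $g\psi=M(z^{q'})z$ with $q'\ge h$. As $h\ge4$, (\ref{eq:degg}) gives $\deg g\le1$. On the other hand, $e+\deg g\ge q'+1$. Therefore $e=q=q'=h$, and both $g$ and $M$ are linear.

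Use coordinates $w_0=g,w_1,w_2$ in the plane of $z$. Then $w_0\psi=\sum m_{ab}w_a^hw_b$ with constant columns $m_{ab}$. Hence $m_{ab}=0$ for $a,b\ne0$, and
\[\psi=m_{00}w_0^h+m_{10}w_1^h+m_{20}w_2^h+w_0^{h-1}(m_{01}w_1+m_{02}w_2).\]
Put
\[\omega=(m_{10}w_1^h+m_{20}w_2^h)\wedge(m_{01}w_1+m_{02}w_2).\]
The columns $m_{01},m_{02}$ are independent since $\det M\ne0$. If $\omega$ were zero, then $m_{10}=m_{20}=0$, and $\psi$ would not be primitive. So $\omega\ne0$.

For all $A\in S$ but at most one, the line $A^qz=0$ meets the line $w_0=0$ in a single point $\xi$. Parametrize the former by $z^0+T\xi$. The coefficients of $T^h$ and $T$ in $A\psi$ vanish, so $\omega(\xi)$ is proportional to $A$. At most $h+1$ points $\xi$ have $\omega(\xi)=0$, and each of them comes from at most $k$ points $A$.

If $\omega(\xi)\ne0$, then $\xi$ determines $A$, and $\xi$ is a zero of the binary form $\omega(\xi)^q\xi$ of degree $h^2+h+1$. Should this form vanish identically, $\omega^q$ would annihilate the whole line $w_0=0$, and there would be no such $A$. In all,
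\[v\le1+(h+1)^2+(h^2+h+1)<h^3+1.\]
But $d=qe=h^2$ implies $r=h^2$ and $v=h^3+1$, a contradiction.
\end{proof}

\begin{theorem}\label{th:unital}
If a unital of order $h\ge4$ is embedded in a projective plane over a field $\K$, then $h$ is a power of the characteristic of $\K$, and the unital lies in a subplane of order $h^2$.
\end{theorem}
\begin{proof}
Otherwise Theorem \ref{th:small} places the unital in a subplane where it has no tangents. This subplane has order $r-1=h^2-1$, which is not a prime power for $h\ge4$.
\end{proof}

For instance, the unitals of order $6$ constructed in \cite{BB,Ma} have no embedding in any pappian plane. The bound $h\ge4$ cannot be lowered.

\begin{example}
The nine inflection points of a smooth complex cubic form a unital of order $2$ in $PG(2,\mathbb C)$. A maximal arc with $k=4$ in $PG(2,8)$ is a unital of order $3$, the smallest Ree unital; see \cite{Na}.
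\end{example}

\section{Lifting a Steiner system to a finite projective space}
\label{sec:lift}

In this section we assume that $e\ge2$ and $v\le k^{ck}$, where $c>0$ is a sufficiently small absolute constant. All constants implied by $O(\cdot)$ are absolute and independent of $c$. Since $v>k$, we have $1/k<c$.

Apply Proposition \ref{pr:step} repeatedly, starting with $\psi$. By (\ref{eq:degg}), each step multiplies $D$ by at most $1+3/(2k-5)\le1+2/k$. At length $m$ we thus have
\[(k-1)^m\le P_m\le qD\le d(1+2/k)^m.\]
As $d<k^{ck}$, it follows that
\begin{equation}\label{eq:budget}
m\le2ck,\qquad D\le 2d/q\le3r/k.
\end{equation}
So the hypothesis $3D<r$ persists, and the process ends with an expansion $\Psi$ of length $m\ge2$ which is linear in every $x_i$. By construction,
\begin{equation}\label{eq:G}
\Psi(x^{P_1},\ldots,x^{P_m})=G^q\theta
\end{equation}
for a form $G$ of degree less than $D$.

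Write $\Psi=M_ix_i$, where the matrix $M_i$ does not involve $x_i$. Then $\det M_i\ne0$. For $i=m$ this is the first claim of Proposition \ref{pr:step}. For $i<m$ it holds in the expansion of length $i+1$, and every later expansion specializes to a non-zero multiple of its predecessor.

Call a node, or its block, \emph{good} if no $\det M_i$ vanishes there. By Lemma \ref{lm:multi}, the condition $\prod_i\det M_i(x^{P_1},\ldots,x^{P_m})=0$ defines a curve of degree at most $3mD=O(c)r$. Call $A\in S$ \emph{good} if $L_A$ is not a component of this curve. Thus all but $3mD$ points are good, all points of a good block are good, and all but $O(c)r$ blocks through a good point are good.

\begin{lemma}\label{lm:kappa}
For each $i$ there is a factor $\kappa_i$ of $\det M_i$ with the following property. For every good point $A$ there is a constant $\gamma_{A,i}\ne0$ such that
\begin{equation}\label{eq:kappa}
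AM_i=\gamma_{A,i}\,\kappa_i\,A^{P_i}\quad\text{whenever}\quad A^{P_j}x_j=0\ \text{ for all }j\ne i.
\end{equation}
\end{lemma}
\begin{proof}
Put $M=M_i$, and let $\kappa$ be the greatest common divisor of its $2\times2$ minors. By (\ref{eq:inv}), $AM=\kappa_AA^{P_i}$ on the product of the lines $A^{P_j}x_j=0$, $j\ne i$, where $\kappa_A$ is multilinear. It is non-zero if $A$ is good. We show that $\kappa_A/\kappa$ is then independent of each $x_j$.

Fix $j\ne i$, and let $[\xi]$ indicate the replacement of $x_j$ by $\xi$. For $Y=\adj(M)M[\varepsilon]$, the determinant $\det(x_i,Yx_i,Y^2x_i)$ is a binary cubic in $\varepsilon$. At a node it has the $k$ zeros $\varepsilon_A^{P_j}$, because for such a value $A^{P_i}$ is a left eigenvector of $Y$ and annihilates $x_i$. Its coefficients have degree at most $9$ in each column of variables and weighted degree at most $9D<r$. By Lemma \ref{lm:multi}, they vanish.

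Hence $M^{-1}M[\varepsilon]$ has no cyclic vector. Since $M^{-1}M[x_j]$ is the identity, the same holds for $M^{-1}M[\xi]$ with $\xi$ generic. Therefore $M^{-1}M[\xi]=\lambda+R$ with $\lambda$ scalar and $R$ of rank at most one. Also,
\begin{equation}\label{eq:R}
MRx_i=M_j(\xi-\lambda x_j),
\end{equation}
so $R\ne0$. It follows that on the generic line $\langle x_j,\xi\rangle$ the minors of $M$ have a greatest common divisor of degree one, which vanishes at $\xi-\lambda x_j$. So $\kappa$ is linear in $x_j$, and $\lambda=\kappa[\xi]/\kappa$. With this value of $\lambda$, the rank condition and (\ref{eq:R}) remain valid wherever $\det M\ne0$.

Now let $A$ be good. Take each $x_a$ generic on the line $A^{P_a}x_a=0$, and $\xi$ generic on the same line as $x_j$. Then
\[A^{P_i}R=\Big(\frac{\kappa_A[\xi]}{\kappa_A}-\frac{\kappa[\xi]}{\kappa}\Big)A^{P_i}.\]
If the bracket were non-zero, all rows of $R$ would be multiples of $A^{P_i}$, and $Rx_i$ would vanish. This contradicts (\ref{eq:R}), as $\det M_j\ne0$. Hence the bracket is zero, as required.
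\end{proof}

For a good block $\beta$, let $R_\beta\subset\K^k$ be the space of linear relations among the vectors of its points. Evaluating (\ref{eq:kappa}) at $\beta$ gives $R_\beta^{P_i}=\gamma_iR_\beta$, where $\gamma_i=(\gamma_{A,i})_A$ acts coordinatewise. The powers $P\in p^{\mathbb Z}$ for which there is one family $\gamma$ with $R_\beta^P=\gamma R_\beta$ for all good $\beta$ form a group. Therefore such a family exists for $P=s$, where
\[\F_s=\F_{P_1}\cap\cdots\cap\F_{P_m}.\]
If $s=q$, we take $\gamma=\gamma_1$. Multiply the vector of each good point $A$ by an $(s-1)$-th root of $\gamma_A$. Then $R_\beta^s=R_\beta$, so $R_\beta$ is defined over $\F_s$. Hence the vectors of a good block span a two-dimensional space over $\F_s$. In particular, $k\le s+1$ and $1/s=O(c)$. If $s=q$, we now have $\gamma_{A,1}=1$.

Let $U\subset\K^3$ be the $\F_s$-span of the vectors of the good points. Put $\dim U=N+1$ and $[j]=(s^j-1)/(s-1)$. The next proof uses the least degree argument known from the joints problem \cite{KSS}.

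\begin{lemma}\label{lm:closure}
Condition (\ref{eq:inv}) holds with any non-zero $u\in U$ in place of $A$.
\end{lemma}
\begin{proof}
We claim that no non-zero form of degree less than $k$ on $U\otimes_{\F_s}\K$ vanishes at all good points. Let $f$ be a counterexample of least degree. For a good point $A$, let $X_A$ be the union of the good blocks through $A$. As $f$ vanishes on the line spanned by each of these blocks, its differential at $A$ annihilates $X_A$.

If $B$ is any good point, then $|X_A\cap X_B|=(1-O(c))v>r+1$. So some good block through $B$ contains two points of $X_A$. Thus $X_A$ spans $U$, and the differential is zero at $A$. By minimality, all partial derivatives of $f$ vanish. Then $f$ is a $p$-th power, again contrary to minimality. This proves the claim.

The maps $u\mapsto u$ and $u\mapsto u^{P_i}$ extend to $\K$-linear maps $\pi_0,\pi_i:U\otimes\K\to\K^3$. For fixed rows $y_1,\ldots,y_m$, the form
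\[\pi_0(u)\,\Psi(\pi_1(u)\wedge y_1,\ldots,\pi_m(u)\wedge y_m)\]
has degree $m+1<k$ and vanishes at all good points. Hence it is zero.
\end{proof}

For finite fields, the following bound is due to De Beule and Van de Voorde \cite{DV}. We give a proof valid over $\K$.

\begin{lemma}\label{lm:linset}
Let $V$ be an $N$-dimensional $\F_s$-space of binary linear forms over $\K$, with $N\ge2$. Define the weight of a point of $PG(1,\K)$ as the dimension of the subspace of $V$ vanishing there. If some point has weight one, then more than $s^{N-1}$ points have positive weight.
\end{lemma}
\begin{proof}
Choose an affine coordinate $T$ such that the point at infinity has weight zero. For a basis $l_j=a_jT+b_j$ of $V$, let $\Delta(T)$ be the determinant with rows $(a_j,b_j,l_j^s,\ldots,l_j^{s^{N-2}})$. Its degree is at most $[N-1]-1$.

Suppose that $T=0$ has weight $w\ge1$, and choose the basis with $b_1=\cdots=b_w=0$. Then $\Delta$ has order at least $s+\cdots+s^{w-1}=[w]-1$ at $0$. If $w=1$, then $\Delta(0)$ is $a_1$ times the Moore determinant of $b_2,\ldots,b_N$, so it is non-zero. The same applies at every point by translation. Hence $\sum([w]-1)\le[N-1]-1$, summed over the points of positive weight. Since $\sum[w]=[N]$, the lemma follows.
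\end{proof}

\begin{lemma}\label{lm:size}
We have $N\ge3$, $r=(1+O(c))s^{N-1}$, and
\begin{equation}\label{eq:dense}
r\ge\big(1-O(s^{-1}+k^{-2})\big)[N].
\end{equation}
The natural map from $PG(U)=PG(N,s)$ to $PG(2,\K)$ is injective, and its image contains all but $O(c)s^{N-2}$ points of $S$.
\end{lemma}
\begin{proof}
Let $A,B$ lie in a good block $\beta$. A third point of this block is an $\F_s$-combination of $A$ and $B$, so (\ref{eq:kappa}) gives $\gamma_{A,i}=\gamma_{B,i}$. Let $u=aA+a'B$ be a non-zero vector of $U$, with $a,a'\in\K$. By Lemma \ref{lm:closure}, $uM_i$ is proportional to $u^{P_i}$ at $\beta$. Hence $(a:a')=(a^{P_i}:a'^{P_i})$ for all $i$, and this ratio is defined over $\F_s$. Applying the same to $u+A$ and $u+B$ yields $a,a'\in\F_s$.

Therefore the restrictions to $L_A$ of the forms $ux$, $u\in U$, make up an $N$-dimensional space in which $\beta$ has weight one. By Lemma \ref{lm:linset}, the lines $ux=0$ other than $L_A$ meet $L_A$ in more than $s^{N-1}$ points. If $ux$ does not divide $G$, then $u\theta$ vanishes on the line $ux=0$ by (\ref{eq:G}) and Lemma \ref{lm:closure}. In that case $\ell$ vanishes where this line meets $L_A$. As $\ell$ is primitive, it has at most $d+1$ zeros on $L_A$. Thus
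\[s^{N-1}\le d+D\le r+\tau+2d/s,\]
and (\ref{eq:dense}) follows from Proposition \ref{pr:degree}. Conversely, the good blocks through $A$ span distinct lines of $PG(U)$, so $(1-O(c))r\le[N]$. Since $s^2\le P_m\le2d$, this also shows that $N\ge3$.

If two points of $PG(U)$ had the same image $P$, then at most $[N-1]$ lines through $P$ would cover all good points. This is impossible, because $k[N-1]=O(c)v$.

If $q\ge s^2$, then $3mD=O(c)s^{N-2}$ by (\ref{eq:budget}), which proves the last assertion. Let $q=s$. As $\det M_1$ does not involve $x_1$, the condition $\det M_1(x^{P_2},\ldots,x^{P_m})=0$ defines a curve of degree at most $3qD/P_2\le6d/s^2=O(c)s^{N-2}$. Let $Z\in S$ be such that $L_Z$ is not a component of it. Then some block through $Z$ has $\det M_1\ne0$ at its node and contains two good points $A,B$. Write $Z=aA+a'B$. At this node, $ZM_1=\kappa_1(aA^s+a'B^s)$ is non-zero and proportional to $Z^s$. So $(a:a')$ is defined over $\F_s$, and $Z$ is in the image of $PG(U)$.
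\end{proof}

The exceptional points and blocks are removed by a divisibility argument.

\begin{proposition}\label{pr:lift}
The system $S$ is the image of a set of type $(0,1,k)$ which spans $PG(U)$ and has the same blocks as $S$.
\end{proposition}
\begin{proof}
Identify $PG(U)$ with its image, and let $S_0=S\cap PG(U)$. Call a line of $PG(2,\K)$ \emph{heavy} if it contains a plane of $PG(U)$. A point $P\in PG(U)$ is on $[N]$ lines of $PG(U)$. These span at least $(|S_0|-1)/k=(1-O(c))[N]$ lines of $PG(2,\K)$, and a heavy line through $P$ is spanned at least $s+1$ times. So $P$ is on $O(c)s^{N-2}$ heavy lines.

Call a secant of $S$ \emph{defective} if it is heavy or contains a point of $S\setminus S_0$. By the above and Lemma \ref{lm:size}, each point of $PG(U)$ is on $O(c)s^{N-2}$ defective secants. Call a line of $PG(U)$ \emph{short} if it has at least $2$ and at most $k-1$ points in $S_0$. Every short line lies in a defective secant.

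Suppose that there are short lines. Choose one, say $\Lambda$, for which $j=|\Lambda\cap S_0|$ is least, and let $A\in\Lambda\cap S_0$. The short lines meeting $\Lambda$ cover at most $(s+1)k\cdot O(c)s^{N-2}=O(c)v$ points of $S_0$. So at least $v/2$ points $X\in S_0$ are on none of them. A plane of $PG(U)$ has at most $1+(k-1)(s+1)$ points in $S_0$. Hence these points $X$ give at least $s^{N-2}/3$ planes $\langle\Lambda,X\rangle$.

Counting from $X$, each such plane meets $S_0$ in $1$ modulo $k-1$ points. Counting from $A$, it must contain further short lines through $A$. If these have $j_1,j_2,\ldots$ points in $S_0$, then $j-1+\sum(j_i-1)$ is divisible by $k-1$. As $j_i\ge j$,
\[\sum(j_i-1)\ge\max(j-1,k-j)\ge(k-1)/2.\]
Summing over the planes, the short lines through $A$ cover at least $(k-1)s^{N-2}/6$ points of $S_0\setminus\{A\}$. But the defective secants through $A$ cover only $(k-1)\cdot O(c)s^{N-2}$ such points, a contradiction.

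So there are no short lines, and $S_0$ is a subsystem of $S$ whose blocks lie on lines of $PG(U)$. A point of $S\setminus S_0$ would lie in at least $|S_0|>r$ blocks. Hence $S_0=S$.
\end{proof}

\section{Steiner systems with at most $k^{ck}$ points}

\begin{theorem}\label{th:plane}
There is an absolute constant $c>0$ with the following property. Let $\K$ be algebraically closed, and let $S$ be a Steiner system $S(2,k,v)$ in $PG(2,\K)$ with $k\ge5$ and $v\le k^{ck}$. Then $\K$ has characteristic $p>0$, and one of the following holds.
\begin{enumerate}[\rm(i)]
\item $S$ lies in a finite subplane, in which each of its points is on fewer than $r/(k^2-3k-1)$ tangents.
\item For a power $s$ of $p$ and some $N\ge3$, $S$ is the image of $PG(N,s)$, with $k=s+1$, or of $AG(N,s)$, with $k=s$, under an injection $PG(N,s)\to PG(2,\K)$ induced by an $\F_s$-linear map.
\end{enumerate}
\end{theorem}
\begin{proof}
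We use induction on $v$. If $e=1$, then (i) holds by Propositions \ref{pr:degree} and \ref{pr:linear}. Let $e\ge2$. By Proposition \ref{pr:lift}, we may regard $S$ as a spanning set of type $(0,1,k)$ in $PG(N,s)$, $N\ge3$, which satisfies (\ref{eq:dense}). We have to show that it is the whole space or the complement of a hyperplane. For a plane $\pi$ of $PG(N,s)$, let $v_\pi=|S\cap\pi|$, and let $r_\pi$ be the number of secants in $\pi$ through a point of $S\cap\pi$.

Assume first that $s<(k-1)^2$. Let $\pi$ be spanned by points of $S$, and suppose that $r_\pi\le s$. Then Theorem \ref{th:small} applies to $S\cap\pi$ over $\F_s$. The subplane it provides has order at least $k-1>\sqrt s$, so it is $\pi$. As $s\ne(k-1)^2$, there are no tangents in $\pi$, contrary to $r_\pi\le s$. Hence $r_\pi=s+1$ for every such plane.

Since $r>[N-1]$, a tangent at $A\in S$ would be coplanar with two secants through $A$. So $S$ has no tangents, and $v=1+(k-1)[N]$. If $k=s+1$, then $S$ is the whole space. Otherwise there is a point off $S$, and it is on an external line because $v<k[N]$. A solid which contains this line and meets $S$ has $v_3=1+(k-1)[3]$ points in $S$. The planes through the line partition them into sets of size $v_2=1+(k-1)[2]$. So $v_2$ divides $sv_2-v_3=s-k$, and $k=s$. Every line now has one or all of its points off $S$. Therefore the complement of $S$ is a hyperplane.

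Assume from now on that $s\ge(k-1)^2$. We derive a contradiction. The induction hypothesis applies to $S\cap\pi$ whenever this set spans $\pi$. In case (i), (\ref{eq:subfield}) shows that the subplane is $\pi$ itself or has order at most $\sqrt s=O(s/k)$. In case (ii), with parameters $s'$ and $N'$, the cross-ratios on a block generate $\F_{s'}$, so $s$ is a power of $s'$. Then $r_\pi=(s'^{N'}-1)/(s'-1)\le s+1$ gives $s'^{N'}\le s$, and $r_\pi=O(s/k)$. Thus every plane is either \emph{large}, with $v_\pi\ge ks/2$, or \emph{small}, with $v_\pi=O(s)$.

By averaging over the solids through a point of $S$, some solid section satisfies (\ref{eq:dense}) with $N=3$. We work in this solid, and let $S$, $v$, $r$ refer to the section. Then $v=(1+O(1/k))ks^2$, there are $(1+O(1/k))s^4$ secants, and each point of $S$ is on $O(s^2/k^2)$ tangents.

Put $\mu=(v+ks)/(s+1)=(1+O(1/k))ks$. Let $f_\pi=v_\pi-\mu$ for large planes and $f_\pi=0$ for small ones, and put $\Phi=\sum f_\pi^2$. For a line $\Lambda$, let $i_\Lambda=|S\cap\Lambda|$, let $j_\Lambda$ be the number of small planes through $\Lambda$, and put $F_\Lambda=\sum_{\pi\supset\Lambda}f_\pi$. Since $\sum_{\pi\supset\Lambda}v_\pi=v+si_\Lambda$,
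\begin{equation}\label{eq:F}
F_\Lambda=s(i_\Lambda-k)+\sum_{\pi\supset\Lambda,\ \pi\text{ small}}(\mu-v_\pi).
\end{equation}
We estimate $\sum F_\Lambda^2$ from above and from below.

A small plane through $A\in S$ contains at least $s/2$ tangents at $A$, and two planes share only one line. So $a\le s/2$ such planes contain at least $as/4$ tangents at $A$. Hence $A$ is on $O(s/k^2)$ small planes. Each of them contains $O(s/k)$ secants through $A$. It follows that the sum of $j_\Lambda^2=j_\Lambda+j_\Lambda(j_\Lambda-1)$ over the secants through $A$ is $O(s^2/k^3)$. Over all secants it is $O(s^4/k^3)$. By (\ref{eq:F}),
\begin{equation}\label{eq:secants}
\sum_{\Lambda\text{ secant}}F_\Lambda^2=O(s^6/k),
\end{equation}
and $F_\Lambda=0$ for at least $s^4/3$ lines.

Let $\bar f$ and $\bar F$ be the mean values of $f$ and $F$. Since two planes meet in exactly one line,
\[\sum_\Lambda(F_\Lambda-\bar F)^2=(s^2+s)\sum_\pi(f_\pi-\bar f)^2\le2s^2\Phi.\]
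The lines with $F_\Lambda=0$ show that $s^4\bar F^2/3\le2s^2\Phi$. There are at most $2s^4$ lines, so $\sum F_\Lambda^2\le14s^2\Phi$. Similarly, for $A\in S$,
\[\sum_{\Lambda\ni A}F_\Lambda^2=s\sum_{\pi\ni A}f_\pi^2+\Big(\sum_{\pi\ni A}f_\pi\Big)^2.\]
Summing over $A$ and using (\ref{eq:secants}), we obtain
\[\tfrac12ks^2\Phi\le s\sum_\pi v_\pi f_\pi^2\le\sum_\Lambda i_\Lambda F_\Lambda^2\le O(s^6)+14s^2\Phi.\]
Therefore
\begin{equation}\label{eq:upper}
\Phi=O(s^4/k),\qquad\sum_\Lambda F_\Lambda^2=O(s^6/k).
\end{equation}

For the lower bound, the standard equations $\sum v_\pi=v[3]$ and $\sum v_\pi(v_\pi-1)=v(v-1)[2]$ give
\[\sum_\pi(v_\pi-\mu)^2\ge s^2v\Big(1-\frac v{[4]}\Big)=(1-O(1/k))ks^4.\]
The large planes contribute $\Phi$ to the left hand side, and each small plane contributes at most $\mu^2$. So the number $\sigma$ of small planes is at least $s^2/(3k)$. If $j_\Lambda\ge2$, then $F_\Lambda\ge j_\Lambda ks/3$ by (\ref{eq:F}). Hence
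\[\sum_\Lambda F_\Lambda^2\ge\frac{k^2s^2}9\sum_\Lambda j_\Lambda(j_\Lambda-1)=\frac{k^2s^2}9\,\sigma(\sigma-1)\ge\frac{s^6}{100}.\]
As $k>1/c$, this contradicts (\ref{eq:upper}).
\end{proof}

Case (i) does not occur for generic projections from higher dimension, and this gives the classification announced in the Introduction.

\begin{theorem}\label{th:space}
Let $\K$ be any field, and let $S$ be a finite set of type $(0,1,k)$, $k\ge5$, which spans $PG(n,\K)$ with $n\ge3$. Suppose that no solid contains more than $k^{ck}$ points of $S$. Then $S$ is isomorphic to the system of points and lines of $PG(N,k-1)$ or $AG(N,k)$ for some $N\ge n$, and $k-1$ or $k$, respectively, is a power of the characteristic of $\K$.

For $\K=\F_Q$, the hypothesis on solids holds whenever $k\ge C\log Q/\log\log Q$, where $C$ is an absolute constant.
\end{theorem}
\begin{proof}
Extend $\K$ to an algebraically closed field which is not algebraic over its prime field. Consider the part of $S$ in a solid spanned by points of $S$. It has four concurrent secants which are not coplanar. The cross-ratio of their projections into a plane is a non-constant rational function of the centre of projection. Choose a centre which is not coplanar with any three non-collinear points of $S$, and for which this cross-ratio is transcendental. The projection is then an isomorphic Steiner system which lies in no finite subplane. By Theorem \ref{th:plane}, it is a projective space of order $k-1$ or an affine space of order $k$, the order being a power of the characteristic. As $k-1$ and $k$ are coprime, the same alternative occurs for all solids.

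Hence either every triangle of $S$ generates a projective plane, or every triangle generates an affine plane. A linear space of the first kind is a projective space \cite{VY}. One of the second kind, with at least four points on each line, is an affine space \cite{Bu}. Its dimension is at least $n\ge3$, so it is Desarguesian.

Finally, a solid of $PG(n,Q)$ has fewer than $Q^4$ points, and $Q^4\le k^{ck}$ if $k\ge C\log Q/\log\log Q$ with $C$ large enough.
\end{proof}

\begin{example}
All the spaces in the conclusion of Theorem \ref{th:space} have embeddings. Let $\K$ be a sufficiently large field containing $\F_s$, and let $N\ge n\ge2$. Project the subgeometry $PG(N,s)$ of $PG(N,\K)$ into $PG(n,\K)$ from a subspace which is disjoint from all planes spanned by its points. The images of $PG(N,s)$ and $AG(N,s)$ span $PG(n,\K)$ and have types $(0,1,s+1)$ and $(0,1,s)$, respectively.
\end{example}

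\end{document}
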